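# Count-independent single-shot crosstalk detector with an optimal number of spectator qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user of a shared quantum processor does not know when neighbouring gates cause crosstalk, how many there are, or which gates they are. The detector of Kang *et al.* [arXiv:2502.14225] removes the first uncertainty for one calibrated gate. Its success rate falls with the gate count, it needs dominant single-qubit noise, and it is blind at $2\pi/\delta$ gates, where $\delta$ is the rotation per spectator qubit. We propose a single-shot detector made of $B$ GHZ blocks under secret random single-qubit pulses, and prove a miss bound that holds whatever follows the first crosstalking gate. In the ideal case the miss probability is $2^{-B}$ for every gate count. Exponential suppression survives angle mismatch, two-qubit crosstalk and weak local noise. For $K$ sources with unrelated rotation axes, the same circuit needs $O(\sqrt K/\delta)$ spectators at fixed error, whereas one detector per source needs order $K/\delta$. We also determine the limit for all detectors. With $n$ spectators and uncertain crosstalk amplitude, the optimal worst-case error has an exponent of order $\min\{n\delta,\ n^2\delta^2/K\}$. All results are analytical.

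## I. Introduction

Quantum algorithms are useful only if the hardware runs them with few errors. One important error is crosstalk, in which an operation disturbs qubits that it was not meant to address [1,2]. Here we study gate-induced crosstalk, where a gate on some action qubits weakly rotates other qubits on the chip.

This effect is hardest to handle on a shared processor. The other users' circuits are private, so their crosstalk cannot be compiled away, and a hostile user can produce it deliberately [3]. One defence is to monitor spectator qubits and discard the shots in which they report a disturbance.

Several such monitors have been proposed. Harper *et al.* measure one spectator at a constant period [3]. Kang *et al.* introduced Crosstalk-Spectating Multiple Quantum Coherences (CSMQC), in which GHZ states amplify the rotation caused by one calibrated gate [4]. They report simulated success rates of $0.852$ and $0.933$ in two noise settings, averaged over one to seven gates, and the rate declines as the count grows. More recently, Guliyev and Huseynov applied secret $X$ flips to unentangled sentinels to stop an attacker from cancelling its own phase [5], and Shubha and Farheen used randomised audit circuits to separate crosstalk from drift [6]. The tests in [5] use many shots per job and specific attack patterns. In quantum sensing, entanglement is known to help with single-shot discrimination of unitaries [7] and of which sensors were hit [8,9]. Optimal scalings are also known for estimating many phases [10] and for detecting a field of unknown frequency [11]. To our knowledge, no earlier work gives an entanglement-enhanced single-shot guarantee for all gate patterns, or determines how many spectators this requires.

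In this paper we give both. Our detector keeps the modified GHZ states of [4], halves their total angle, and adds secret random pulses. The pulses follow the ideas of randomised compiling [12], trap-based accreditation [13] and secret echoes [5], with the random group restricted so that the GHZ amplification survives. Section II states the assumptions and the protocol. Section III proves a miss bound that is independent of the gate count, in the presence of two-qubit crosstalk and idle noise. Section IV treats $K$ sources and shows that the optimal number of spectators for a small error $\epsilon$ is

$$
n=\Theta\!\left(\min\left\{\frac{\sqrt{KL}+L}{\delta},\ \frac{L}{\delta^{2}}\right\}\right),\qquad L=\ln\frac1\epsilon . \tag{1}
$$

The proofs are in the appendices.

## II. Noise amplification and detection

### A. Conditions and assumptions

The detection window consists of any finite number of layers. In the *ideal model*, each layer either leaves the $n$ spectators unchanged or applies

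$$
U(\theta)=\bigotimes_{i=1}^n e^{-i\theta_i\cdot\sigma_i/2},\qquad \theta=(\theta_1,\dots,\theta_n)\in(\mathbb R^3)^n .
$$

Calibration supplies a linear space $V$ of dimension $K\le 3n$ that contains every possible $\theta$. For example, $V$ may be the span of the rotation vectors of $K$ gates. It then also covers simultaneous gates whose rotation vectors add, and gates of altered amplitude. The case $K=3n$ means that no axis is known.

As in [4], the crosstalk must reach all spectators. We call $\theta\in V$ *admissible* if

$$
\delta\le|\theta_i|\le\kappa\delta\quad\text{for all } i,
$$

where $\kappa\ge1$ is fixed and $\kappa\delta\le\pi/2$. Asymptotic constants may depend on $\kappa$. Crosstalking layers carry admissible vectors, which may differ from layer to layer.

The sequence of layers is arbitrary, but it is chosen without knowledge of the detector's private randomness. Preparation, readout and pulses between layers are taken to be perfect. As in [4], crosstalking gates do not run during preparation or readout.

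We write $\alpha$ for the probability of an alarm when there is no crosstalk. We write $\beta$ for the probability of no alarm, maximised over all patterns with at least one crosstalking layer.

### B. Noise sensing via randomised GHZ blocks

For one gate with equal angles $\delta=\pi/2^j$, CSMQC uses GHZ sets of total angle $\pi,\pi/2,\dots,\delta$. This takes $2\pi/\delta-1$ spectators. After $2\pi/\delta$ gates every spectator has made a full turn, so $\beta=1$ once the window is that long. We prevent such returns as follows.

1. Divide the spectators into $B$ blocks. Give qubit $i$ a unit vector $u_i$, set $Z_i=u_i\cdot\sigma_i$, and let $X_i$ be the Pauli operator along a perpendicular axis. Prepare each block in $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, written in the eigenbasis of the $Z_i$.
2. For each layer $t$, draw a secret frame $P_t$ uniformly from the group generated by all $Z_i$ and the block flips $\bar X_b=\prod_{i\in b}X_i$. Apply $P_t$ before the layer and $P_t^\dagger$ after it. Consecutive frames merge into one round of single-qubit pulses.
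3. Undo the preparation and measure one qubit per block. This gives the eigenvalue $(-1)^{f_b}$ of $\bar X_b$, and we call $f_b$ the flag of the block.

Let $F=\sum_b f_b$. The *strict rule* raises an alarm if $F\ge1$.

The amplified angle of block $b$ is

$$
\Phi_b=\sum_{i\in b}u_i\cdot\theta_i .
$$

Suppose the $u_i$ are aligned with the crosstalk. Each gate then flips the flag independently with probability $\sin^2(\Phi_b/2)$, as follows from Eq. (A1) below. After $m$ gates,

$$
\Pr(f_b=0)=\tfrac12\left(1+\cos^m\Phi_b\right). \tag{2}
$$

For $\Phi_b=\pi/2$, one gate makes the flag a fair coin and further gates keep it fair. Hence $\beta=2^{-B}$ for every count.

The choice of group matters. A full Pauli twirl would give each $\theta_i$ its own random sign and destroy the amplification. Our frames change only the overall sign of $\Phi_b$.

## III. Analysis with a local noise model

### A. Setup

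We now let the first crosstalking layer have the generator

$$
-i\Big[\sum_bH_b,\ \cdot\ \Big]+\sum_j\mathcal W_j,\qquad
H_b=\frac12\sum_{i\in b}\theta_i\cdot\sigma_i+\sum_{\{i,i'\}\subset b}\ \sum_{\mu,\nu}J^{ii'}_{\mu\nu}\sigma_i^\mu\sigma_{i'}^\nu .
$$

Each matrix $J^{ii'}$ has Frobenius norm at most $\phi$, and each qubit has at most $d$ partners in its block. These couplings need not be known.

Each $\mathcal W_j$ is a noise term on at most two qubits. These terms include couplings between blocks, always-on $ZZ$ interactions, dephasing, amplitude damping, and the stochastic and affine generators of the HSA model [3,14]. Crosstalk-free layers are generated by such terms alone. Layers after the first crosstalking layer may be **arbitrary channels** on the spectators.

Let $W$ bound the sum of the diamond norms $\|\mathcal W_j\|_\diamond$ over all layers up to and including the first crosstalking one. When there is no crosstalk, let it bound the sum over the whole window.

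One randomised application of $e^{-iH_b}$ leaves a block with a pattern $a$ of $Z_iZ_{i'}$ parities and a flag $x$, with some probability $q_b(a,x)$. We define the *visibility* of the gate as

$$
\gamma_b=\sum_a\min\{q_b(a,0),\,q_b(a,1)\}\le\tfrac12 .
$$

### B. Results

The first result shows that only the first crosstalking gate needs to be analysed.

**Result 1.** *For fixed axes, any later layers and any $0\le z\le1$ (with $0^0=1$),*

$$
\mathbb E\,z^F\le e^{4W}\prod_{b=1}^B\big[1-(1-z)\gamma_b\big]. \tag{3}
$$

*Suppose the axes are fixed, or drawn independently for each block, and that $\mathbb E\gamma_b\ge\gamma>0$ for every block and every possible first gate. Then:*

*(a) The strict rule has $\alpha\le e^W-1$ and $\beta\le e^{4W}(1-\gamma)^B$.*

*(b) If $W\le\gamma B/60$, raising an alarm when $F>\gamma B/4$ gives $\alpha,\beta\le e^{-\gamma B/8}$.*

Part (b) is a noise threshold. If the noise per block per window is below a constant, adding blocks suppresses both errors exponentially. In CSMQC, by contrast, the false positive rate was found to grow with the number of spectators [4].

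**Result 2.** *For a block of $\ell$ qubits, let $v_b=\frac12\big(\sum_{i\in b}|u_i\times\theta_i|^2\big)^{1/2}+d\phi\sqrt\ell$. Then*

$$
\gamma_b\ge\frac{1-|\cos\Phi_b|}{2}-\frac{v_b^2}{\sqrt2}. \tag{4}
$$

Consider first one calibrated gate, with $u_i=\theta_i/|\theta_i|$. Results 1 and 2 have three consequences.

*Angle matching is unnecessary.* For $\phi=0$, any $\Phi_b\in[\pi/3,2\pi/3]$ gives $\gamma_b\ge1/4$.

*Single-qubit terms need not dominate when the crosstalk is weak.* Take a chain with nearest-neighbour couplings $\phi=r\delta/2$, for any fixed ratio $r$, and no idle noise. Fill each block until $\Phi_b$ first reaches $\pi/2$. Then $\ell=O(1/\delta)$, $|\cos\Phi_b|\le\kappa\delta$ and $v_b^2=O(\delta)$. The couplings between blocks contribute $W=O(B\delta)$. Therefore

$$
\beta\le\big(\tfrac12+O(\delta)\big)^B
$$

for every gate count, even if $r>1$.

*The guarantee is useful for small detectors.* Take $\delta=\pi/4$ and $r=0.15$, the values used in [4], with two-qubit blocks and $W=0$. Then $v_b^2=2\phi^2<0.007$, so $\beta\le0.505^B$. For every count, the success probability is at least $0.871$ with six spectators, $0.934$ with eight, and $0.991$ with fourteen.

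For comparison, the three CSMQC sets contain seven spectators. At this ratio their success in the synthetic model of [4] ranges from $0.974$ down to $0.748$ over one to seven gates, and in the ideal model it is zero at eight gates. The noise models are not identical, since our example omits idle noise and couplings between blocks.

In the ideal model, CSMQC detects low counts with certainty. That property can be kept at a lower-order cost.

**Result 3.** *Consider one gate with equal angles $\delta=\pi/2^j$, $j\ge2$, in the ideal model. Add $B$ aligned randomised blocks of $\lceil\delta^{-1/2}\rceil$ qubits to the CSMQC sets, and raise an alarm if any set or block is flagged. There are no false alarms. Every count that CSMQC detects is detected with certainty, and every other positive count is missed with probability at most $0.53^B$.*

Thus $2\pi/\delta+O(L/\sqrt\delta)$ spectators cover a window of any length, with the same leading term as CSMQC.

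## IV. Analysis with many crosstalk sources

### A. Choice of rotation axes

With several sources, no choice of axes is aligned with all of them. One detector per source costs order $K/\delta$ spectators. We do better by drawing a Gaussian vector from $V$ and rounding it to axes, in the manner of the random-projection rounding used for semidefinite programs [15].

For a block of $\ell$ qubits, let $V_b$ be the restriction of $V$ to the block, and let $k=\dim V_b\le K$. Draw a centred Gaussian vector $\xi\in V_b$ whose covariance is $\ell/k$ times the identity on $V_b$. Set

$$
m_i=\frac{\xi_i}{\max\{2\kappa,|\xi_i|\}},\qquad
u_i=\pm\frac{m_i}{|m_i|}\ \text{ with probability }\ \frac{1\pm|m_i|}{2}. \tag{5}
$$

The signs are independent given $\xi$, and any fixed axis replaces $m_i/|m_i|$ if $m_i=0$. Different blocks are sampled independently.

**Result 4.** *Let $\ell=\lceil4\kappa\sqrt K/\delta\rceil$, and suppose $\nu:=\sqrt\ell\,(\kappa\delta/2+d\phi)\le1/10$. The axes (5) give $\mathbb E\gamma_b\ge1/20$ for every admissible $\theta$. Alternatively, one-qubit blocks with uniformly random $X_i$ axes give $\mathbb E\gamma_b\ge\frac23\sin^2(\delta/2)$.*

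*In the ideal model, the detector of Section II B therefore achieves $\alpha=0$ and $\beta\le\epsilon\le1/2$ with*

$$
n=O\!\left(L\,\min\left\{\frac{\sqrt K}{\delta},\ \frac1{\delta^2}\right\}\right). \tag{6}
$$

### B. Optimal detection success rate

We now allow every detector, including those with ancillas, entangling gates, measurements and feedback between layers.

**Result 5.** *In the ideal model, let $1\le K\le3n$ and $\Lambda=\min\{n\delta,\ n^2\delta^2/K\}$.*

*(a) For every $V$ there is a detector with*

$$
\alpha=0,\qquad \beta\le7\exp\!\left(-\frac{\Lambda}{2^{15}\kappa^2}\right)
$$

*for every window length. It uses no ancillas and measures only once, at the end.*

*(b) If $\kappa\ge2$, there is a $V$ of dimension $K$ for which every detector has*

$$
\max\{\alpha,\beta\}\ge\tfrac1{16}\,e^{-26\Lambda},
$$

*even when at most one layer contains crosstalk.*

Replacing $K$ by $\min\{K,3n\}$ and solving $\Lambda=\Theta(L)$ for $n$ gives Eq. (1), for $\kappa\ge2$ and $\epsilon\le1/32$. The error exponent is of order $n\delta$ for few sources. It falls to the unentangled scaling $n\delta^2$ when no axis is known.

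Comparing Eqs. (1) and (6) shows that the GHZ detector is optimal up to a constant for all $K$ at fixed $\epsilon$, and for all $\epsilon$ at fixed $K$. The condition $\kappa\ge2$ represents uncertain amplitude. Some such condition is needed, because a single exactly known gate can be detected without error [7].

### C. Improving data qubit fidelity

Suppose a fraction $\lambda$ of the shots contain crosstalk, and that data and spectators evolve independently given the gate pattern. Crosstalk-free shots are kept with probability $1-\alpha$, and the others with probability at most $\beta$. If the crosstalk-free output is pure, the post-selected data state therefore has infidelity at most

$$
\frac{\lambda\beta}{(1-\lambda)(1-\alpha)+\lambda\beta}.
$$

For the value $\lambda=1/2$ used in [4] and ideal quarter-turn blocks, this equals $1/(2^B+1)$. It does not depend on the data circuit or on the number of gates.

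## V. Discussion

We have given a single-shot crosstalk detector whose guarantee holds for any timing, number and mixture of crosstalking gates. It uses the preparation and readout circuits of CSMQC, together with random single-qubit pulses. We have also determined the optimal number of spectators, up to constants, jointly in the crosstalk angle, the number of sources and the error.

The results have limits. The frames must stay secret, the first crosstalking gate must reach the spectators, and pulse errors are not modelled. Idle noise still limits the window through $W$. The numbers in Section III B evaluate proved bounds, and we have not simulated the `ibm_hanoi` parameters used in [4]. The constants in Results 4 and 5 are loose, so the $\sqrt K$ saving is established only for weak crosstalk.

Finally, the detector in Result 5(a) uses entangling operations that we have not shown to be efficient. When $K$ and $L$ both grow, the GHZ detector is within a factor $O(\sqrt{\min\{K,L\}})$ of it. Whether single-qubit pulses can close this gap remains open.

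## Appendix A: State evolution under random frames

*Proof of Result 1.* Fix the axes. A block of $\ell$ qubits has the orthonormal basis

$$
|a;f\rangle=\frac{|0\rangle|a\rangle+(-1)^f|1\rangle|\bar a\rangle}{\sqrt2},\qquad a\in\{0,1\}^{\ell-1},\quad f\in\{0,1\},
$$

where $\bar a$ is the complement of $a$. These are the joint eigenvectors of the stabiliser group generated by $\bar X_b$ and the $Z_iZ_{i'}$, and their eigenvalue patterns are distinct. The operator $Z$ on the first qubit flips $f$. We use the same notation for the whole register, with $f\in\{0,1\}^B$. The initial state is $|0;0\rangle$.

**The randomised dynamics is classical.** Up to a phase, a frame is a uniform stabiliser times an independent uniform flag flip. Conjugation by a stabiliser fixes each basis projector, and its average removes all off-diagonal entries. A randomised linear map $\mathcal M$ therefore takes the basis projector $(a,f)$ to the basis projectors $(a',f\oplus x)$ with weights

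$$
q_{\mathcal M}(a',x|a)=2^{-B}\sum_{h\in\{0,1\}^B}\langle a';h\oplus x|\,\mathcal M\big(|a;h\rangle\langle a;h|\big)\,|a';h\oplus x\rangle . \tag{A1}
$$

These weights do not depend on $f$. They factorise when $\mathcal M$ is a tensor product over sets of blocks. They also satisfy $\sum_{a',x}|q_{\mathcal M}(a',x|a)|\le\|\mathcal M\|_\diamond$. For channels they are transition probabilities.

**Later layers can be discarded.** For any function $p(a,x)$, define

$$
\Gamma(p)=\sum_a\max_y\sum_x z^{|x\oplus y|}\,|p(a,x)|,
$$

where $|x\oplus y|$ is the Hamming weight. This quantity is subadditive, multiplicative over disjoint sets of blocks, and at most $\|p\|_1$. For one block,

$$
\Gamma(q_b)=\sum_a\Big(\max_xq_b(a,x)+z\min_xq_b(a,x)\Big)=1-(1-z)\gamma_b\ge\tfrac12 .
$$

Let $p$ be the distribution just after the first crosstalking layer. Given $a$, the sum $y$ of all later flag increments is independent of the current flags $x$, by Eq. (A1). Since $F=|x\oplus y|$, we obtain $\mathbb Ez^F\le\Gamma(p)$.

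**Noise up to the first gate.** Index the noise terms in these layers by $j$, and put $\omega_j=\|\mathcal W_j\|_\diamond$. Expand each layer in a Dyson series in its noise terms. Collect the contributions in which the set of terms appearing at least once is exactly $S$. This gives $p=\sum_Sp_S$.

The evolution between insertions is a unitary channel that factorises over blocks. The terms in $S$ touch a set $\partial S$ of at most $2|S|$ blocks. Hence

$$
p_S=p'_S\otimes\bigotimes_{b\notin\partial S}q_b,\qquad \|p'_S\|_1\le\prod_{j\in S}(e^{\omega_j}-1). \tag{A2}
$$

For the norm bound, a Dyson term with $N$ insertions in one layer is bounded by the product of their norms divided by $N!$. Summing over all sequences that use every $j\in S$ gives the stated product.

Since $\Gamma(q_b)\ge1/2$, restoring the factors missing from Eq. (A2) costs at most $4^{|S|}$. Thus

$$
\Gamma(p)\le\prod_b\Gamma(q_b)\prod_j\big[1+4(e^{\omega_j}-1)\big]\le e^{4W}\prod_b\Gamma(q_b).
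$$

The last step uses Bernoulli's inequality, $1+c(e^\omega-1)\le e^{c\omega}$ for $c\ge1$. This proves Eq. (3).

**The two decision rules.** The bound $W$ does not depend on the axes. Averaging Eq. (3) over independent blocks gives

$$
\mathbb Ez^F\le e^{4W}[1-(1-z)\gamma]^B .
$$

Setting $z=0$ gives the miss bound in (a). Setting $z=1/e$ and applying Markov's inequality gives

$$
\Pr(F\le\gamma B/4)\le\exp\!\big[\gamma B/4+4W-(1-1/e)\gamma B\big].
$$

Without crosstalk, apply the expansion to the whole window. Blocks outside $\partial S$ now have flag zero. Hence $\Pr(F\ge1)\le\sum_{S\ne\emptyset}\|p'_S\|_1\le e^W-1$, and

$$
\mathbb Ee^F\le\prod_j\big[1+e^2(e^{\omega_j}-1)\big]\le\exp(e^2W).
$$

So $\Pr(F>\gamma B/4)\le\exp(e^2W-\gamma B/4)$. When $W\le\gamma B/60$, both tail bounds are at most $e^{-\gamma B/8}$. ∎

## Appendix B: Visibility of a block

*Proof of Result 2.* Write $|\psi_+\rangle=|0\cdots0\rangle$ and $|\psi_-\rangle=|1\cdots1\rangle$. Reversing both Bloch vectors leaves the mean of a two-qubit term unchanged. The mean energies are therefore

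$$
\langle\psi_\pm|H_b|\psi_\pm\rangle=C\pm\Phi_b/2
$$

with a common constant $C$.

The standard deviation of $H_b$ in $|\psi_\pm\rangle$ is the norm of the part of $H_b|\psi_\pm\rangle$ orthogonal to $|\psi_\pm\rangle$. The one-qubit terms contribute a vector of norm $\frac12(\sum_i|u_i\times\theta_i|^2)^{1/2}$.

For the two-qubit terms, use local axes with $z$ along $u_i$. This preserves the Frobenius norms. By Cauchy–Schwarz, the amplitude for flipping only qubit $i$ has squared modulus at most

$$
d\sum_{i'}\big[(J^{ii'}_{xz})^2+(J^{ii'}_{yz})^2\big].
$$

The amplitude for flipping both $i$ and $i'$ has squared modulus at most $2\sum_{\mu,\nu\in\{x,y\}}(J^{ii'}_{\mu\nu})^2$. There are at most $\ell d/2$ coupled pairs, so the total is at most $\max\{d,2\}\,\ell d\phi^2/2\le d^2\phi^2\ell$. By the triangle inequality, the standard deviation is at most $v_b$.

A centred real random variable $Y$ satisfies $|\mathbb Ee^{-iY}-1|\le\mathbb EY^2/2$. The amplitudes $A_\pm=\langle\psi_\pm|e^{-iH_b}|\psi_\pm\rangle$ therefore obey

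$$
\big|A_\pm-e^{-iC\mp i\Phi_b/2}\big|\le v_b^2/2 .
$$

Applying convexity of $|\cdot|^2$ to the average over $h$ in Eq. (A1) gives

$$
q_b(0,x)\ge\left|\frac{A_++(-1)^xA_-}{2}\right|^2 .
$$

Let $y=\min\{|\cos(\Phi_b/2)|,|\sin(\Phi_b/2)|\}$, so that $y\le1/\sqrt2$ and $y^2=(1-|\cos\Phi_b|)/2$. Then

$$
\gamma_b\ge\min_xq_b(0,x)\ge\big(\max\{y-v_b^2/2,\,0\}\big)^2\ge y^2-v_b^2/\sqrt2 .\qquad∎
$$

*Proof of Result 3.* Without crosstalk, nothing is flagged. If the count $m$ is not a multiple of $2\pi/\delta$, it is an odd multiple of $2^s$ for some $s\le j$. The CSMQC set of total angle $\pi/2^s$ then accumulates an odd multiple of $\pi$ and is flagged with certainty.

Otherwise $m\ge2\pi/\delta$. Each added block has $\sqrt\delta\le\Phi_b\le\pi/2$. The upper bound holds with equality for $j=2$, and follows from $\Phi_b\le\sqrt\delta+\delta$ for $j\ge3$. Hence

$$
\cos^m\Phi_b\le e^{-m\Phi_b^2/2}\le e^{-\pi}.
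$$

By Eq. (2), each block independently stays unflagged with probability at most $(1+e^{-\pi})/2<0.53$. ∎

## Appendix C: Gaussian choice of axes

*Proof of Result 4.* Restrict $\theta$ to one block, and let $\|\theta\|\ge\delta\sqrt\ell$ be its Euclidean norm. Decompose

$$
\xi=\xi^\perp+t\sqrt{\ell/k}\ \theta/\|\theta\|,
$$

where $t$ is a standard normal variable independent of $\xi^\perp$. Since $\mathbb E[u_i|\xi]=m_i$, the conditional mean of $\Phi_b$ is $\bar\Phi=\sum_i\theta_i\cdot m_i$.

The vector $m_i$ is the projection of $\xi_i/2\kappa$ onto the unit ball. This projection is Lipschitz. Its Jacobian is the identity inside the ball, and is symmetric with eigenvalues in $[0,1]$ outside. Almost everywhere, therefore,

$$
\frac{\partial\bar\Phi}{\partial t}=s(1-\chi),\qquad
s=\frac{\sqrt{\ell/k}\,\|\theta\|}{2\kappa}\ge\frac{\ell\delta}{2\kappa\sqrt K}\ge2,
$$

where

$$
0\le\chi\le\sum_i\frac{|\theta_i|^2}{\|\theta\|^2}\,\mathbf 1\big[|\xi_i|\ge2\kappa\big]\le\frac1{4\ell}\sum_i|\xi_i|^2 .
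$$

Here we used $|\theta_i|^2/\|\theta\|^2\le\kappa^2/\ell$. Because $\mathbb E\sum_i|\xi_i|^2=\ell$, we have $\mathbb E\chi\le1/4$.

Gaussian integration by parts in $t$ gives

$$
\mathbb E[t\sin2\bar\Phi]=2s\,\mathbb E[(1-\chi)\cos2\bar\Phi].
$$

It follows that

$$
\mathbb E\cos2\bar\Phi\le\mathbb E\chi+\frac{\mathbb E|t|}{2s}\le0.45 .
$$

Given $\xi$, the variance of $\Phi_b$ is at most $\ell\kappa^2\delta^2\le4\nu^2$. Taylor's theorem then gives $\mathbb E\cos2\Phi_b\le0.45+8\nu^2$. Now use Eq. (4), together with $v_b\le\nu$ and $1-|\cos\Phi|\ge(1-\cos2\Phi)/4$:

$$
\mathbb E\gamma_b\ge\frac{0.55-8\nu^2}{8}-\frac{\nu^2}{\sqrt2}\ge\frac1{20}.
$$

For a one-qubit block there are no parities. The flag flips with probability $\sin^2(|\theta_i|/2)\sin^2\vartheta$, where $\vartheta$ is the angle between $\theta_i$ and the $X_i$ axis. This probability is at most $1/2$, so it equals $\gamma_b$. For a uniformly random axis, $\mathbb E\sin^2\vartheta=2/3$.

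In the ideal model, Result 1(a) shows that one-qubit blocks always achieve $n=O(L/\delta^2)$. If $\nu\le1/10$, the larger blocks achieve $n=O(L\sqrt K/\delta)$. If $\nu>1/10$, then $\delta^{-2}<25\kappa^2\ell=O(\sqrt K/\delta)$, so the first bound already implies the second. ∎

## Appendix D: A detector with the optimal exponent

*Proof of Result 5(a).* We first construct a mixed state $\rho$ for which $\operatorname{tr}\rho\,U(\theta)$ is small for every admissible $\theta$. We then convert it into a detector.

**The state.** Enlarge $V$ to a space of dimension $k=\max\{K,\lceil n\delta\rceil\}\le3n$. Let $g$ be a standard Gaussian vector in this space, and put $\xi=\sqrt{n/k}\,g$. With $\tanh$ acting on each of the three components, define

$$
r(\xi_i)=\frac{\tanh\xi_i}{2\sqrt3},\qquad
\rho=\mathbb E\bigotimes_i\frac{I+r(\xi_i)\cdot\sigma_i}{2}.
$$

Since $|r|\le1/2$, the largest eigenvalue satisfies $\|\rho\|\le(3/4)^n$. Writing $\hat\theta_i=\theta_i/|\theta_i|$, we have

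$$
\operatorname{tr}\rho\,U(\theta)=\mathbb E\,G(\xi),\qquad
G(\xi)=\prod_i\Big(\cos\frac{|\theta_i|}2-i\sin\frac{|\theta_i|}2\ \hat\theta_i\cdot r(\xi_i)\Big).
$$

**Shifting the contour.** Put

$$
c=\frac1{128\kappa},\qquad \eta=\frac{c\,n\delta}{k}\le c,\qquad b=\frac{\eta\,\theta}{\kappa\delta}.
$$

Every component of $b$ has modulus at most $\eta<\pi/4$. For real $x$ and $|y|\le\pi/4$,

$$
|\tanh(x-iy)|\le1,\qquad
\operatorname{Im}\tanh(x-iy)=-\frac{\sin2y}{\cosh2x+\cos2y}. \tag{D1}
$$

So $G$ is analytic and bounded on the strip between $\xi$ and $\xi-ib$. Because $\theta\in V$, we may shift the Gaussian integral along the direction of $\theta$. The shift of $g$ has length $\sqrt{k/n}\,\|b\|\le\eta\sqrt k$. A shift of length $t$ multiplies the modulus of the Gaussian density by $e^{t^2/2}$. Hence

$$
|\operatorname{tr}\rho\,U(\theta)|\le e^{\eta^2k/2}\ \mathbb E\,|G(\xi-ib)| . \tag{D2}
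$$

**Bounding the shifted integrand.** Let $\zeta_i=\hat\theta_i\cdot r(\xi_i-ib_i)$. Equation (D1) gives $|\zeta_i|\le1/2$.

Each component of $b_i$ has the same sign as the corresponding component of $\hat\theta_i$. We also have $\sin2|y|\ge4|y|/\pi$ and $\cosh2x+\cos2y\le2\cosh^2x\le2e^{x^2}$. Therefore

$$
-\operatorname{Im}\zeta_i\ge\frac{\hat\theta_i\cdot b_i}{\sqrt3\,\pi}\,e^{-|\xi_i|^2}\ge\frac{\eta}{\sqrt3\,\pi\kappa}\,e^{-|\xi_i|^2}.
$$

The $i$th factor of $G(\xi-ib)$ has squared modulus

$$
\cos^2\frac{|\theta_i|}2+|\zeta_i|^2\sin^2\frac{|\theta_i|}2+\sin|\theta_i|\,\operatorname{Im}\zeta_i\ \le\ 1+\frac{2\delta}{\pi}\operatorname{Im}\zeta_i .
$$

Multiply these bounds and apply Jensen's inequality, using $\frac1n\sum_i|\xi_i|^2=|g|^2/k$:

$$
|G(\xi-ib)|\le\exp\Big(-\frac{\eta\delta}{\sqrt3\,\pi^2\kappa}\sum_ie^{-|\xi_i|^2}\Big)\le\exp\Big(-\frac{\eta\,n\delta}{\sqrt3\,\pi^2\kappa}\,e^{-|g|^2/k}\Big).
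$$

This is always at most one. Since $\sqrt3\,\pi^2e^2<128$, it is at most $e^{-c\eta n\delta}=e^{-\eta^2k}$ whenever $|g|^2\le2k$. The remaining event has probability

$$
\Pr(|g|^2>2k)\le e^{-k/2}\,\mathbb Ee^{|g|^2/4}=(2/e)^{k/2}\le e^{-k/7}\le e^{-\eta^2k}.
$$

Equation (D2) now yields

$$
|\operatorname{tr}\rho\,U(\theta)|^2\le4e^{-\eta^2k}. \tag{D3}
$$

**The detector.** Diagonalise $\rho=\sum_j\lambda_j|j\rangle\langle j|$, and prepare

$$
|\psi\rangle=\sum_j\sqrt{\lambda_j}\,e^{i\varphi_j}|j\rangle
$$

with secret independent uniform phases $\varphi_j$. After each layer, apply a fresh secret unitary that fixes $|\psi\rangle$ and is Haar random on its orthogonal complement. At the end, raise an alarm unless the state is found to be $|\psi\rangle$. Without crosstalk the state never changes, so $\alpha=0$.

Let $U$ be the first crosstalking layer, and put $p=|\langle\psi|U|\psi\rangle|^2$. Averaging over the phases gives

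$$
\mathbb Ep=|\operatorname{tr}\rho U|^2+\sum_{j\ne j'}\lambda_j\lambda_{j'}|U_{jj'}|^2\le|\operatorname{tr}\rho U|^2+\|\rho\| .
$$

Given $|\psi\rangle$, the average state after the next random unitary is

$$
p\,|\psi\rangle\langle\psi|+(1-p)\,\frac{I-|\psi\rangle\langle\psi|}{2^n-1}.
$$

Its largest eigenvalue is at most $p+2^{1-n}$. All later steps are mixtures of unitaries and cannot increase this eigenvalue. The final test has rank one, so Eq. (D3) gives

$$
\beta\le4e^{-\eta^2k}+3(3/4)^n\le7e^{-\eta^2k}.
$$

The last step uses $\eta^2k\le c^2n\delta\le n\ln(4/3)$.

Finally, either $k=K$, or $n\delta>1$ and $k\le2n\delta$. In both cases $\eta^2k=c^2n^2\delta^2/k\ge c^2\Lambda/2$. ∎

## Appendix E: Lower bound for all detectors

*Proof of Result 5(b).* The first case below uses an averaging argument of the kind used for quantum search [16]. The second uses polynomial growth, as in lower bounds for phase estimation [17].

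Fix one layer, and consider patterns with crosstalk only in that layer. Purify the detector, including its random choices and earlier measurements. Its state just before the layer is then a vector $|\psi\rangle$, and the probability of no alarm is the expectation of an operator $0\le M\le I$. Splitting $I=M+(I-M)$ and applying Cauchy–Schwarz gives

$$
|\langle\psi|U(\theta)|\psi\rangle|\le\sqrt\beta+\sqrt\alpha=:\Delta \tag{E1}
$$

for every admissible $\theta$.

Let $k=\min\{K,n\}$. Divide the spectators into $k$ nonempty groups of size at most $\lceil n/k\rceil\le2n/k$, and let $S_r$ be the sum of $\sigma^z$ over group $r$. Choose any $K$-dimensional $V$ that contains all $z$ rotations whose angle is constant on each group.

**Case $n\delta\le K$.** Here $\Lambda=n^2\delta^2/K$. Since $\delta\le\pi/4$, we also have $n\delta\le k$.

For any signs $\varepsilon_r=\pm1$, the unitary $\exp(-\frac{i\delta}2\sum_r\varepsilon_rS_r)$ is admissible. Its average over all signs is $\prod_r\cos(\delta S_r/2)$. We have $\|\delta S_r/2\|\le n\delta/k\le1$, and $\cos x\ge e^{-x^2}$ on $[0,1]$. Averaging Eq. (E1) therefore gives

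$$
\Delta\ge\cos^k(n\delta/k)\ge e^{-n^2\delta^2/k}\ge e^{-3\Lambda}.
$$

**Case $n\delta>K$.** Here $\Lambda=n\delta>1$. Put

$$
h(x)=\operatorname{Re}\,\langle\psi|e^{-ix\delta\sum_rS_r/2}|\psi\rangle .
$$

Then $h(0)=1$, and the $j$th derivative obeys $|h^{(j)}|\le(n\delta/2)^j$. Because $\kappa\ge2$, Eq. (E1) gives $|h|\le\Delta$ on $[1,2]$.

Interpolate $h$ at the points $x_j=1+j/N$, for $j=0,\dots,N$, where $N=\lfloor2en\delta\rfloor$. At $x=0$, the moduli of the Lagrange basis polynomials sum to at most

$$
\sum_{j=0}^N\frac{(2N)^N}{j!\,(N-j)!}=\frac{(4N)^N}{N!}\le(4e)^N .
$$

The interpolation remainder at $x=0$ is at most

$$
\frac{(n\delta/2)^{N+1}\,2^{N+1}}{(N+1)!}\le\Big(\frac{en\delta}{N+1}\Big)^{N+1}\le\frac12 .
$$

Thus $1\le(4e)^N\Delta+1/2$. Since $2e\ln(4e)<13$, we obtain $\Delta\ge\frac12e^{-13\Lambda}$.

In both cases, $\max\{\alpha,\beta\}\ge\Delta^2/4\ge\frac1{16}e^{-26\Lambda}$. ∎
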